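\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage{algorithm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\E}{\mathbb E}
\title{Online Makespan Scheduling on Related Machines:\\
New Deterministic Bounds and the Exact Preemptive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider online makespan minimization on an arbitrary number of related
machines. Chen and Xiao recently placed the optimal deterministic
competitive ratio between $e\approx2.7183$ and approximately $4.8572$.
We show that neither bound is tight: there is a deterministic
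$4.84$-competitive algorithm, and no deterministic algorithm is
$2.85$-competitive. We also extend their randomized lower bound of $e$
to algorithms that may preempt jobs. This matches a known upper bound.
The optimal preemptive ratio, deterministic or randomized, is therefore
exactly $e$.
\end{abstract}

\noindent{\footnotesize\textbf{Keywords.} Online scheduling; Related machines;
Makespan; Preemption; Competitive ratio}

\section{Introduction}

A natural way to schedule jobs online on machines of different speeds is
to give each job to the slowest machine that stays below a load threshold.
Such a rule loses in two ways. The optimum grows over time, so decisions
made under an earlier threshold become wasteful. Jobs are also indivisible,
so a machine may refuse a job while much of its capacity is unused.

\citet{CX} obtained the best previous deterministic upper bound by adding
the worst cases of these two losses. Their lower bound of $e$ does not
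exploit the space left unused by whole jobs. We show that an algorithm can
always save part of this space, and that an adversary can force every
deterministic algorithm to waste part of it. With preemption, the ratio
$e$ turns out to be exact.

\subsection{Model and notation}

The algorithm is given $m$ machines with speeds $0<s_1\le\cdots\le s_m$.
Jobs of sizes $p_1,p_2,\ldots>0$ are then revealed in order, and each is
placed permanently on one machine before the next is seen. The
\emph{work} of a machine is the total size of its jobs, its \emph{load}
is its work divided by its speed, and the makespan is the largest load.
We write $C_{\max}(t)$ and $\OPT_t$ for the online and optimal makespans
of the first $t$ jobs. An algorithm is $\alpha$-competitive if
$C_{\max}(t)\le\alpha\OPT_t$ for all speeds, inputs and $t$. For a
randomized algorithm the input is fixed in advance, and $C_{\max}(t)$ is
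replaced by its expectation. Logarithms are natural.

In the \emph{preemptive} model, used only in Section~\ref{sec:pre}, a job
may be cut into pieces that run on any machines in disjoint time intervals.
Each machine runs at most one piece at a time, and the makespan is the last
completion time. All pieces of a job must be scheduled when it is revealed.

\subsection{Our results}

\citet{CX} gave a deterministic algorithm with ratio
\[
\alpha_0=\min_{r>1}\Bigl(r+\frac r{\log r}\Bigr)\approx4.857178
\]
and a lower bound of $e$ for randomized, and hence deterministic,
algorithms. We lower the deterministic upper bound to $4.84$
(Theorem~\ref{thm:upper}) and raise the deterministic lower bound to
$2.85$ (Theorem~\ref{thm:lower}). We then prove that the randomized lower
bound of $e$ holds even if the online algorithm may preempt and the
offline schedule may not (Theorem~\ref{thm:pre}). This last bound is
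optimal, and it closes the gap left by \citet{EJS}.
Table~\ref{tab:bounds} compares the results.

\begin{table}[!htbp]
\centering\small
\caption{Bounds on the optimal competitive ratio for arbitrarily many machines.}
\label{tab:bounds}
\begin{tabular}{@{}lcccc@{}}
\toprule
&\multicolumn{2}{c}{Deterministic, non-preemptive}&\multicolumn{2}{c}{Preemptive}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
&Lower bound&Upper bound&Lower bound&Upper bound\\
\midrule
Previous results&$e$&$4.857178$&$2.112$&$e$\\
This paper&$2.85$&$4.84$&$e$&---\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

\paragraph{Identical machines.}
List scheduling is $(2-1/m)$-competitive \citep{Graham}. The algorithms of
\citet{BFKV}, \citet{Albers} and \citet{FW} stay a constant below $2$ by
keeping the loads unbalanced. Within groups of machines we borrow their
idea of trying a heavily loaded machine before a least loaded one.

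\paragraph{Related machines.}
\citet{AAFPW} obtained ratio $8$ by combining the slowest-machine rule with
doubling. \citet{BCK} reached $3+\sqrt8$ deterministically and about
$4.311$ with randomization. Before \citet{CX}, the best lower bounds were
about $2.564$ for deterministic algorithms \citep{ES15} and $2$ for
randomized ones \citep{EpS}.

\paragraph{Preemption and hierarchies.}
\citet{ES09} gave a randomized $e$-competitive preemptive algorithm.
\citet{EJS} gave a deterministic preemptive algorithm that is optimal for
every speed vector, even among randomized algorithms. They bounded its
worst-case ratio between $2.054$ and $e$, and the lower bound was later
raised to $2.112$ \citep[see][]{Sgall}. For servers arranged in a linear
hierarchy, \citet{BFN} showed that the optimal ratio for fractional
assignments is $e$.

\section{The deterministic algorithm}\label{sec:alg}

The algorithm divides all but the fastest machines into large blocks.
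A fractional schedule decides how much work of each size a block receives.
It limits the number of large jobs in a block, which lets the block use its
space better than a single machine could. The remaining jobs go to the
fastest machines by first fit. We use the constants
\[
\lambda=\log2,\qquad \varepsilon=\tfrac1{1500},\qquad k=280000,\qquad
N=k/\varepsilon,\qquad \theta=2.407,
\]
and a constant $\alpha_1=4.83307\ldots$ defined in Section~\ref{sec:Y}.

\subsection{Rounding and a lower bound on the optimum}

The $\min\{m,N\}$ fastest machines are the \emph{top machines}. Starting
from the fastest of the others, form \emph{blocks} of $k$ consecutive
machines, and discard the fewer than $k$ left over. Round all speeds in
block $b$ down to the smallest one, $\sigma_b$. This is the linear grouping
familiar from bin packing. Round every job size up to an integer power of
$1+\varepsilon$. Through the end of Section~\ref{sec:analysis}, sizes,
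speeds and loads refer to the rounded instance, while $\OPT_t$ refers to
the original one. True loads are at most rounded loads.

Let $S(w)$ be the total speed of the machines faster than $w$. Following
\citet{BCK} and \citet{CX}, let $T_t$ be the least $y>0$ such that
\begin{equation}\label{eq:cap}
\sum_{j\le t:\ p_j>wy}p_j\le yS(w)\qquad\text{for all }w\ge0.
\end{equation}
The left side is non-increasing and right-continuous in $y$. Hence the
least value exists, and \eqref{eq:cap} holds for all $y\ge T_t$.
The sequence $T_t$ is non-decreasing, and $w=s_m$ gives $p_t\le T_ts_m$.

\begin{lemma}\label{lem:round}
For every $t$, we have $T_t\le(1+\varepsilon)^2\OPT_t$.
\end{lemma}

\begin{proof}
Let $S^0(w)$ be the analogue of $S(w)$ for the original speeds. The two are
equal if only top machines are originally faster than $w$. Otherwise all
$N$ top machines are faster than $w$. The $k$ fastest non-top machines then
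contribute at most $\varepsilon S(w)$ to $S^0(w)$. The original speed of any
slower machine is at most the rounded speed of the machine $k$ places above
it. Thus $S^0(w)\le(1+\varepsilon)S(w)$ in both cases.

Let $y=(1+\varepsilon)^2\OPT_t$. An optimal schedule puts the jobs of rounded
size greater than $wy$ on machines faster than $w$. Their total rounded
size is therefore at most $(1+\varepsilon)\OPT_tS^0(w)\le yS(w)$.
\end{proof}

\subsection{The assignment rule}

For every real $y>0$, \emph{layer} $y$ has one bin of capacity $yk\sigma_b$
for each block $b$. On arrival, a copy of job $j$ is poured into every
layer $y\in[T_j,2T_j]$. It visits the bins of the blocks with
$p_j\le y\sigma_b$, slowest first, and fills each before moving on.
Let $x_{bj}(y)$ be the amount left in the bin of block $b$, and let
$z_j(y)=p_j-\sum_bx_{bj}(y)$ be the \emph{overflow}. These functions are
piecewise linear in $y$. Define
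\[
F_b(p,t)=\sum_{j\le t:\ p_j=p}\ \frac1\lambda\int_{T_j}^{2T_j}x_{bj}(y)\,\frac{dy}y .
\]
Averaging with weight $dy/y$ is due to \citet{CX}, who use it in their
analysis. Here the average is computed online and guides the assignment.

\begin{algorithm}[htbp]
\caption{Assignment of job $t$}\label{alg:main}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item Compute $T_t$ and pour the job into the layers. Put $L_t=2.0075\,T_t$.
\item If some block $b$ has so far received less than $F_b(p_t,t)$ work in
jobs of size $p_t$, send the job to the first such block. Assign it to the
$(k/4)$-th most loaded machine of the block if the resulting load is at most
$\theta L_t$, and otherwise to a least loaded machine of the block.
\item If there is no such block, send the job to the top machines. Assign it
to a slowest one on which the resulting load is at most $\alpha_1T_t$.
\end{enumerate}
\end{algorithm}

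\section{Analysis of the deterministic algorithm}\label{sec:analysis}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:main} is $4.84$-competitive on every set of related machines.
\end{theorem}

We first bound the loads in the blocks. We then show that Step~3 always
finds a machine. Although $\alpha_1<\alpha_0$, this is possible because
there are at most $N$ top machines.

\subsection{The loads in a block}

Fix a block $b$, and call $x_j=p_j/\sigma_b$ the \emph{length} of a job $j$
sent to it.

\begin{lemma}\label{lem:tail}
After arrival $t$, the jobs in the block satisfy
\begin{equation}\label{eq:tail}
\xi+\frac\lambda k\sum_{j:\ x_j\ge\xi}x_j\le L_t
\qquad\text{for }0\le\xi\le\max_jx_j .
\end{equation}
\end{lemma}

\begin{proof}
The block holds at most $F_b(p,t)+p$ work in jobs of size $p$. It holds none
unless $F_b(p,t)>0$, which requires $p\le2T_t\sigma_b$. The distinct sizes in
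this range sum to at most $1501\cdot2T_t\sigma_b$. Jobs of size at least
$\xi\sigma_b$ enter the bin of $b$ only in layers $y\in[\xi,2T_t]$, so
$\sum_{p\ge\xi\sigma_b}F_b(p,t)\le k\sigma_b(2T_t-\xi)/\lambda$.
The left side of \eqref{eq:tail} is thus at most
$2T_t(1+1501\lambda/k)\le L_t$.
\end{proof}

\begin{lemma}\label{lem:block}
After arrival $t$, every load in the block is at most $\theta L_t$.
\end{lemma}

\begin{proof}
Suppose that job $t$ causes the first violation, and scale so that $L_t=1$.
This job goes to a least loaded machine, and its length is at most $1$.
Just before it arrives, every load therefore exceeds $\kappa=\theta-1$.
Call the amount by which a load exceeds $\kappa$ its \emph{excess}.
By \eqref{eq:tail} with $\xi=0$, the total excess $X$ at this moment satisfies
\[
X\le k(1/\lambda-\kappa)<0.0357k.
\]

Each machine has one \emph{crossing job}, which first raised its load above
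$\kappa$. Put $q=k/4$. Relabel the last $3q$ crossing jobs, and their
machines, as $1,\ldots,3q$ in reverse order of arrival. When job $i$ arrived,
at least $q$ machines had crossed. The $q$-th largest load was therefore
$\kappa+e_i$ for some $e_i>0$. Job $i$ was refused there and went to a least
loaded machine, say of load $\kappa-d_i$. We have $x_i>d_i\ge0$, and
$d_1\le d_2\le\cdots$ because the minimum load never decreases.

Let $D=1/(1+3\lambda/4)$. Applying \eqref{eq:tail} to the shortest of these
$3q$ jobs, say $i^*$, gives $x_{i^*}\le D$. Hence $d_i\le D$ for $i\le i^*$.
Just after such a job $i$ was assigned, only $i-1$ machines had not crossed,
so the average load was at least $\kappa-(i-1)D/k$. By \eqref{eq:tail}, the
value of $L$ at that time was at least $\lambda$ times this average.
The refusal of job $i$ now gives
\begin{equation}\label{eq:gamma}
(x_i-D)+e_i>\gamma_i:=\theta\lambda\Bigl(\kappa-\frac{(i-1)D}k\Bigr)-\kappa-D
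\qquad(i\le i^*).
\end{equation}

Let $h=\min\{i^*,q\}$. Each machine $i\le h$ has final excess at least
$x_i-D$. Let $e'_1\ge e'_2\ge\cdots$ be the final excesses of the other
$k-h$ machines. When job $i\le h$ arrived, $q$ machines had excess at least
$e_i$, and at most $h-i$ of them were among machines $1,\ldots,h$.
Since $q-(h-i)\ge i$, we get $e'_i\ge e_i$. If $h<q$, then $h=i^*$, and the
same count for $i=h$ gives $e'_q\ge e_{i^*}>\gamma_{i^*}$. As $\gamma_i$
decreases with $i$, it follows that $e'_i\ge\gamma_i$ for $h<i\le q$.
Summing and using \eqref{eq:gamma}, we obtain
\[
X\ge\sum_{i=1}^q\gamma_i
\ge\frac k4\Bigl(\theta\lambda\bigl(\kappa-\tfrac D8\bigr)-\kappa-D\Bigr)>0.0363k,
\]
a contradiction.
\end{proof}

\subsection{A scale with a decreasing growth rate}\label{sec:Y}

For $Y(v)=r^v$, the quantity $Y(v+1)+\int_{-\infty}^{v+1}Y$ equals
$(r+r/\log r)Y(v)$, which is at least $\alpha_0Y(v)$. A complex exponent
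gives a smaller factor over a long but finite range.

Let $\omega=1/15$, let $a>0$ solve $a(a+1)+\omega^2=\omega\cot\omega$, and
put $\zeta=a+\mathrm i\omega$. Since
$(\zeta+1)\bar\zeta=\omega\cot\omega-\mathrm i\omega$ has argument $-\omega$,
the number
\[
\alpha_1=e^\zeta(1+1/\zeta)
\]
is real and positive. Put $\mu=(a-|\zeta|^2/\lambda)/\omega$. Numerically,
$a\approx0.615380$, $\alpha_1\approx4.833073$ and $\mu\approx0.93945$. Define
\[
Y(v)=\begin{cases}2^v,&v\le0,\\
e^{av}(\cos\omega v+\mu\sin\omega v),&0\le v\le32.\end{cases}
\]

\begin{lemma}\label{lem:Y}
The function $Y$ is positive, increasing and log-concave, and
$Y(32)-Y(31)>0.053N$. Moreover,
\begin{equation}\label{eq:Y}
Y(v+1)+\int_{-\infty}^{v+1}Y(u)\,du-\alpha_1Y(v)\le
\begin{cases}0.053,&v<0,\\0,&0\le v\le31.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $v>0$ we have
$e^{-av}Y'(v)=(a+\mu\omega)\cos\omega v+(\mu a-\omega)\sin\omega v$.
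The coefficients are approximately $0.6780$ and $0.5115$, so this is positive
for $0\le\omega v\le2.2$. A positive sinusoid is log-concave, and the slope of
$\log Y$ drops at $0$ from $\lambda$ to $a+\mu\omega$. Thus $Y$ is increasing
and log-concave. Evaluation gives $Y(31)<6.8\cdot10^7$ and
$Y(32)>9.3\cdot10^7$, whereas $0.053N<2.3\cdot10^7$.

Log-concavity gives $Y(v)\le2^v$ throughout. For $v<0$, the left side of
\eqref{eq:Y} is therefore at most $(2+2/\lambda-\alpha_1)2^v<0.053$.
For $v\ge0$ we have $Y(v)=\operatorname{Re}((1-\mathrm i\mu)e^{\zeta v})$.
The choice of $\mu$ makes
$\operatorname{Re}((1-\mathrm i\mu)/\zeta)=1/\lambda=\int_{-\infty}^0Y$, so
$\int_{-\infty}^vY=\operatorname{Re}((1-\mathrm i\mu)e^{\zeta v}/\zeta)$.
The left side of \eqref{eq:Y} then vanishes by the definition of $\alpha_1$.
\end{proof}

\subsection{Feasibility on the top machines}

\begin{lemma}\label{lem:top}
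Step~3 of Algorithm~\ref{alg:main} always finds a machine.
\end{lemma}

\begin{proof}
Suppose that it first fails for job $n$, and end the input there.
We select a set $J$ of jobs responsible for the failure and derive
incompatible bounds on its total size $P$.

\smallskip\noindent\textbf{The set $J$.}
Put $\tau_0=T_n/Y(31)$. For a parameter $\tau\in[\tau_0,T_n]$, define
$u_j\le31$ by $\tau Y(u_j)=T_j$, and put
\[
\ell(v)=\min\{\tau Y(v),T_n\}.
\]
Say that job $j$ \emph{reaches} top machine $i$ if $p_j\le\ell(u_j+1)s_i$.
Let $J$ be the smallest set that contains $n$ and has the following property:
if $j\in J$ reaches $i$, then all jobs assigned to $i$ before $j$ belong to $J$.

When $\tau$ increases, $u_j$ decreases. By log-concavity,
$\ell(u_j+1)=\min\{T_jY(u_j+1)/Y(u_j),T_n\}$ does not decrease, so $J$ can only
grow. Start with $\tau=\tau_0$. As long as some $j\in J$ with $T_j>\tau$
reaches the slowest top machine, replace $\tau$ by $T_j$. This process stops,
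and for the final $\tau$ the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item No job $j\in J$ with $T_j>\tau$ reaches the slowest top machine.
\item Either $\tau=\tau_0$, or some $j\in J$ with $u_j=0$ reaches all top machines.
\end{enumerate}

Let $R$ be the set of top machines reached by jobs of $J$. It contains the
fastest machine, which job $n$ reaches. For $i\in R$, let $j(i)$ be the last
job of $J$ that reaches $i$, and put $v_i=u_{j(i)}$.

\smallskip\noindent\textbf{A lower bound on $P$.}
Job $j(i)$ did not fit on machine $i$. This is clear if $j(i)=n$. Otherwise,
by minimality of $J$, it was assigned to a machine reached by a later job of
$J$. That later job does not reach $i$, so the machine is strictly faster
than $i$, and Step~3 passed over $i$. All jobs then on $i$ belong to $J$.
Hence
\begin{equation}\label{eq:Plow}
P>\sum_{i\in R}s_i\bigl(\alpha_1\tau Y(v_i)-\ell(v_i+1)\bigr).
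\end{equation}

\smallskip\noindent\textbf{An upper bound on $P$.}
Call job $j$ \emph{early} if $T_j\le\tau$ and \emph{late} otherwise. If an
early job $t$ is sent to the top machines, every block $b$ already holds at
least $F_b(p_t,t)$ work in jobs of size $p_t$. The work of this size sent to
the top machines, including job $t$, is therefore at most
\begin{equation}\label{eq:over}
\sum_{j\le t:\ p_j=p_t}\frac1\lambda\int_{T_j}^{2T_j}z_j(y)\frac{dy}y
=\sum_{j\le t:\ p_j=p_t}\int_{u_j}^{u_j+1}z_j(\tau2^v)\,dv .
\end{equation}
Let $J'$ consist of all jobs $j$ for which some early $t\in J$ has $j\le t$
and $p_j=p_t$. For $v\in[u_j,u_j+1]$, put $g_j(v)=z_j(\tau2^v)$ if $j\in J'$,
and $g_j(v)=p_j$ if $j$ is a late job of $J$. In all other cases put
$g_j(v)=0$. Applying \eqref{eq:over} to the last early job of each size in $J$
gives $P\le\int\sum_jg_j(v)\,dv$. We claim that, for $v\le32$,
\begin{equation}\label{eq:layer}
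\sum_jg_j(v)\le\ell(v)\sum_{i\in R:\ v_i+1\ge v}s_i .
\end{equation}

Fix $v$ and put $y=\ell(v)$. Call $j$ \emph{active} if $g_j(v)>0$. We may
assume that there is an active job; let $p$ be the smallest size of one.
All active jobs have $T_j\le y$, so \eqref{eq:cap} applies at $y$ to a prefix
containing them. Some job $t\in J$ has size $p$ and $u_t+1\ge v$. It reaches
every top machine with $ys_i\ge p$, so all these machines appear on the right
of \eqref{eq:layer}.

Suppose first that no block has $y\sigma_b\ge p$. Let $w$ be the largest
machine speed below $p/y$, or $0$ if there is none. Then \eqref{eq:cap}
gives \eqref{eq:layer}.

Otherwise all top machines appear in \eqref{eq:layer}; let $S_{\rm top}$ be
their total speed. Consider layer $y'=\tau2^v\ge y$ just after the jobs with
$T_j\le\min\{y,\tau\}$ have arrived. Let $w$ be the largest speed of a block
whose bin is not full, or $0$ if there is none. Let $S'$ be the total speed of
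the machines in blocks faster than $w$. The bins of these blocks hold $y'S'$
work from early jobs. A job that contributed to these bins or to the overflow
has size greater than $wy'\ge wy$, since it could not use a bin of speed $w$.
By (a), every late active job also has size greater than $wy$. So
\eqref{eq:cap} yields
\[
y'S'+\sum_jg_j(v)\le y(S'+S_{\rm top}),
\]
and \eqref{eq:layer} follows because $y'\ge y$. Integrating \eqref{eq:layer}
gives
\begin{equation}\label{eq:Pup}
P\le\sum_{i\in R}s_i\int_{-\infty}^{v_i+1}\ell(v)\,dv .
\end{equation}

\smallskip\noindent\textbf{Comparison.}
By \eqref{eq:Plow} and \eqref{eq:Pup}, we have $\sum_{i\in R}s_i\Delta_i>0$,
where
\[
\Delta_i=\ell(v_i+1)+\int_{-\infty}^{v_i+1}\ell(v)\,dv-\alpha_1\tau Y(v_i).
\]
Since $\ell\le\tau Y$, Lemma~\ref{lem:Y} gives $\Delta_i\le0.053\tau$ always,
and $\Delta_i\le0$ if $v_i\ge0$. If $\tau>\tau_0$, then (b) makes every $v_i$
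nonnegative, a contradiction. If $\tau=\tau_0$, the fastest machine has
$v_m=31$, and $\ell(32)=\tau Y(31)$. Thus
\[
\Delta_m\le-\tau\bigl(Y(32)-Y(31)\bigr)<-0.053N\tau .
\]
As $|R|\le N$, the sum $\sum_{i\in R}s_i\Delta_i$ is negative, again a
contradiction.
\end{proof}

\subsection{The competitive guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:top}, every job is assigned, and the top machines have load
at most $\alpha_1T_t$. By Lemma~\ref{lem:block}, the other loads are at most
$\theta L_t<4.8321\,T_t<\alpha_1T_t$. Lemma~\ref{lem:round} completes the
proof, since $\alpha_1(1+\varepsilon)^2<4.8396$.
\end{proof}

\section{A deterministic lower bound of 2.85}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a speed vector on which no deterministic online algorithm is
$2.85$-competitive.
\end{theorem}

Like \citet{ES15} and \citet{CX}, we present jobs of geometrically increasing
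size and bound the work that each machine can receive. The new feature is that
the size used in each batch is random. The algorithm must leave room on a
machine before it knows this size, so part of the room is wasted. A
deterministic guarantee holds for every outcome, which allows us to average
over the sizes. The notation of this section is independent of that of
Sections~\ref{sec:alg} and~\ref{sec:analysis}.

\subsection{The construction}

Set
\[
\alpha=2.85,\quad \rho=\tfrac{21}{20},\quad R=\tfrac{61}{20},\quad
\sigma=\frac R\rho,\quad g=\frac{\log\rho}{\log\sigma}\approx0.0457543,
\]
\[
V=0.1289,\qquad V^*=e\,(1+g/2)\rho^{-1-g}\log\rho\approx0.128911 .
\]
Fix an integer $n>60000$. Put $s_-=\rho^{-n}$, and choose $s_+\ge R^n$ so large
that $\rho^ns_+^{-g}<V^*-V$.

We first use a continuum of machines and jobs, and pass to a finite instance
at the end. The number of machines has density $gs^{-g-2}$ on the speeds
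$s\in[s_-,s_+]$. Batches $1,\ldots,n$ arrive in this order. Batch $t$ has total
work $V$ and consists of jobs of one size $p_t$. The sizes are independent, and
$p_t$ is uniform on $(R^t/2,R^t]$. In particular, $1<p_1<\cdots<p_n$. Each
machine must receive a whole number of jobs from each batch.

\subsection{Offline schedules}

\begin{lemma}\label{lem:offline}
For all sizes and all $t\le n$, batches $1,\ldots,t$ can be scheduled with
makespan at most $\rho^t$.
\end{lemma}

\begin{proof}
Let $y=\rho^t$, and give a machine of speed $s$ capacity $ys$. Place the batches
in the order $t,t-1,\ldots,1$ as follows. Among the machines of every speed and
content, a common fraction $\pi$ receives as many jobs of the batch as fit.
Choose $\pi\in[0,1]$ so that the batch is used up. Suppose that this first fails
for batch $r$, and apply $\pi=1$ to that batch. The total work placed is then
less than $(t-r+1)V$.

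Consider the machines of speed at least $w=p_r/y\in[s_-,s_+]$, and let $f$ be
the density of their unused capacities. Initially $f$ is non-increasing on each
of $[0,p_r)$ and $[p_r,\infty)$. Placing a batch of size $p\ge p_r$ replaces
$f(u)$ by
\[
(1-\pi)f(u)+\pi\,\mathbf 1_{\{u<p\}}\sum_{j\ge0}f(u+jp),
\]
which preserves this property. After batch $r$, the density is non-increasing
and supported on $[0,p_r)$. The mean unused capacity is therefore at most
$p_r/2$.

These machines have total speed $w^{-g}-s_+^{-g}$, and their number is at most
$gw^{-g-1}/(1+g)$. They thus hold work at least
\[
\frac{1+g/2}{1+g}\,yw^{-g}-ys_+^{-g}.
\]
Using $p_r\le R^r$, $R^g=\rho^{1+g}$ and $e^x\ge ex$, we get
\[
yw^{-g}\ge\rho^{(1+g)(t-r)}\ge e(1+g)(t-r+1)\rho^{-1-g}\log\rho .
\]
The work placed is at least $(t-r+1)V^*-ys_+^{-g}>(t-r+1)V$, a contradiction.
\end{proof}

\subsection{Analysis of online algorithms}

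Consider one machine of speed $s$ whose load after batch $t$ is always at most
$C_t=\alpha\rho^t$. Put $h_t=\sigma^t/(2\alpha s)$. On this machine, the
processing time of a job of batch $t$ is uniform on $(h_tC_t,2h_tC_t]$.
Let $h_-=2/61$ and $h_+=\sigma h_-=2/21$, and define
\[
\varphi(h)=\begin{cases}
\dfrac{779}{800}-\dfrac{1159}{3200}\,h+\dfrac1{800h},&h_-\le h<h_+,\\[2mm]
\max\{0,1-h/2\},&h\ge h_+ .
\end{cases}
\]
If $U$ is uniform on $[0,1]$, then
\begin{equation}\label{eq:phi}
\varphi(h)=\E\max\{1-hU,\ \rho\varphi(\sigma h)\}\qquad(h_-\le h\le1).
\end{equation}
Indeed, for $h_+\le h\le1$ we have $\rho\varphi(\sigma h)\le1-h$. For $h<h_+$ we
have $\rho\varphi(\sigma h)=1-c$ with $c=Rh/2-1/20\in[0,h]$. The expectation is
then $1-c+c^2/(2h)$, which expands to $\varphi(h)$.

\begin{lemma}\label{lem:machine}
Let $1\le t\le n+1$ and $h_t\ge h_-$. Given the history before batch $t$, with
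current load $\ell$, the expected final load is at most
$\max\{\ell,C_t\varphi(h_t)\}$.
\end{lemma}

\begin{proof}
We use downward induction on $t$. If $t=n+1$ or $h_t\ge1$, the machine receives
no further job. Otherwise put $G=C_t-\ell$ and $H=h_tC_t$. If $G\le H$, no job
of batch $t$ fits. The claim then follows by induction, since \eqref{eq:phi}
gives $C_{t+1}\varphi(h_{t+1})\le C_t\varphi(h_t)$.

Let $G>H$, and let $x$ be the processing time in batch $t$. The load after the
batch is at most $C_t-(G\bmod x)$. A remainder $u<H$ occurs when $x=(G-u)/j$ for
an integer $j\ge1$. Its density is therefore $H^{-1}\sum_j1/j$, where $j$ ranges
over the integers in $[A,2A)$ with $A=(G-u)/(2H)$. These integers lie among
$\lceil A\rceil,\ldots,2\lceil A\rceil-1$, so the sum is at most $1$.
Hence $G\bmod x$ stochastically dominates $HU$. By induction and
\eqref{eq:phi}, the expected final load is at most
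\[
\E\max\{C_t-HU,\ C_{t+1}\varphi(h_{t+1})\}=C_t\varphi(h_t).\qedhere
\]
\end{proof}

We now define an upper bound $\psi(s)$ on the expected final load.
Suppose that $h_t\in[h_-,h_+)$ for some $1\le t\le n$. By \eqref{eq:phi},
$\varphi(h_t)\ge1-h_+/2=1/\rho$. The load before batch $t$ is at most
$C_t/\rho$, so we may take $\psi(s)=C_t\varphi(h_t)$. For the other speeds,
take $\psi(s)=C_n$ if $h_n<h_-$, take $\psi(s)=C_1$ if $h_+\le h_1<1$, and take
$\psi(s)=0$ if $h_1\ge1$.

\begin{lemma}\label{lem:total}
We have $\int_{s_-}^{s_+}s\psi(s)\,gs^{-g-2}\,ds<nV$.
\end{lemma}

\begin{proof}
Speeds with $h_n<h_-$ exceed $\sigma^n$ and contribute at most
$C_n\sigma^{-gn}=\alpha$. Speeds with $h_+\le h_1<1$ exceed $1/2$ and contribute
at most $2^gC_1$. These two amounts sum to less than $6$. For each $t$, the
substitution $s=\sigma^t/(2\alpha h)$ shows that the speeds with
$h_t\in[h_-,h_+)$ contribute at most $\alpha^{1+g}I$, where
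\[
I=g\int_{h_-}^{h_+}(2h)^g\varphi(h)\frac{dh}h
=\left[(2h)^g\left(\frac{779}{800}-\frac{1159\,gh}{3200(1+g)}
-\frac{g}{800(1-g)h}\right)\right]_{h_-}^{h_+}.
\]
Evaluation gives $I<0.043075$ and $\alpha^{1+g}<2.99$, so
$\alpha^{1+g}I<0.1288$. The integral is therefore less than $0.1288n+6<nV$.
\end{proof}

\subsection{A finite instance}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The \emph{configuration} of a machine lists how many jobs it holds from each
batch. In Lemma~\ref{lem:offline} each entry is at most $\rho^ns_+$, so the
number of configurations is bounded by an integer $\Gamma$ independent of the
sizes.

Partition $[s_-,s_+]$ into finitely many intervals, and let $M$ be a large
integer. For an interval containing a mass $\nu$ of machines, create
$\lceil M\nu\rceil+\Gamma$ machines whose speed is its right endpoint. Let batch
$t$ consist of $\lfloor MV/p_t\rfloor$ jobs of size $p_t$. Whenever
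Lemma~\ref{lem:offline} uses a configuration on a mass $\nu'$ of an interval,
use it on $\lceil M\nu'\rceil$ of the corresponding machines. There are enough
machines for this, and all jobs find a place. Thus the optimum after batch $t$
is at most $\rho^t$.

A deterministic $\alpha$-competitive algorithm must keep all loads at most $C_t$
after batch $t$, for every outcome of the sizes. The expected total work it
assigns is then at most $\sum_is_i\psi(s_i)$. The function $\psi$ is bounded and
piecewise continuous. By Lemma~\ref{lem:total}, for a fine enough partition,
this sum divided by $M$ tends to a limit less than $nV$ as $M\to\infty$.
But the input always has total work at least $MnV-nR^n$. For large $M$ this is a
contradiction.
\end{proof}

\section{The optimal ratio with preemption}\label{sec:pre}

\begin{theorem}\label{thm:pre}
For every $0<\kappa<e$ there is a speed vector on which every randomized
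preemptive online algorithm has an input with $\E[C_{\max}]>\kappa\OPT$, where
$\OPT$ is the non-preemptive optimum. The optimal competitive ratio in the
preemptive model is exactly $e$, for both deterministic and randomized
algorithms.
\end{theorem}

We use levels of machines, as in \citet{BFN} and \citet{CX}. As in \citet{EpS},
we exploit the fact that a job runs on only one machine at a time. If the speeds
are far enough apart, the later jobs are too few to make noticeable use of a
slow level.

\begin{proof}
Choose $q>1$ with $e\log q/(q-1)>\kappa$, put $V=(e\log q)/q$, and let $n$ be a
large integer. Level $i$ consists of machines of a common speed $s_i$. Its total
speed is $q^{-i}-q^{-i-1}$ for $1\le i<n$ and $q^{-n}$ for $i=n$. Thus levels
$i,\ldots,n$ have total speed $q^{-i}$. Batch $i$ consists of $N_i$ jobs of size
$V/N_i$, and the batches arrive in the order $1,\ldots,n$. For
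$i=n,n-1,\ldots,1$, first choose the number of machines in level $i$, and then
$N_i$, so large that $s_1\le\cdots\le s_n$ and
\[
s_i\sum_{j>i}N_j\le\frac{q^{-n}}n,\qquad \frac V{N_i}\le\frac{s_i}n .
\]

To schedule batches $1,\ldots,t$ offline, take them in reverse order. Give each
job of batch $i$ to a machine in levels $i,\ldots,n$ whose load is below $q^t$.
Such a machine exists, because $ex\le e^x$ gives $(t-i+1)V\le q^{t-i}$. The job
adds at most $1/n$ to its load. The non-preemptive optimum after batch $t$ is
therefore at most $(1+1/n)q^t$.

Fix the random choices of a preemptive online algorithm, and let $C_t$ be its
makespan after batch $t$. Level $i$ works on batches $1,\ldots,i$ only before
time $C_i$. It performs at most $s_iC_n$ work on each later job, and hence at
most $q^{-n}C_n/n$ work on all later jobs together. Summing over the levels
gives
\[
nV\le(1-1/q)\sum_{i<n}q^{-i}C_i+2q^{-n}C_n .
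\]
Suppose that $\E[C_t]$ is at most $\kappa$ times the optimum for every $t$. Then
\[
nV\le\kappa(1+1/n)\bigl(n(1-1/q)+2\bigr).
\]
This is false for large $n$, since $V/(1-1/q)=e\log q/(q-1)>\kappa$. So for some
$t$, batches $1,\ldots,t$ form the required input.

The preemptive optimum is at most the non-preemptive one, so no preemptive
algorithm has ratio below $e$. Conversely, \citet{EJS} give a deterministic
preemptive algorithm whose makespan is at most $e$ times the preemptive optimum,
for all speeds and inputs.
\end{proof}

\section{Conclusion}

The optimal competitive ratio for preemptive scheduling on related machines is
$e$. Without preemption, the optimal deterministic ratio is strictly larger and
lies between $2.85$ and $4.84$. We have not determined its value. The
improvement in the upper bound is small and relies on very large blocks.
For randomized algorithms without preemption, the bounds remain $e$ \citep{CX}
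and about $4.311$ \citep{BCK}.

\end{document}
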